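\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Non-linear Supersymmetry for non-diagonalizable Hamiltonians:
the Index Theorem for hard non-Hermiticity and in the continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Jordan cells of two Schr\"odinger Hamiltonians with complex potentials that are intertwined by a differential operator of arbitrary order. The Index Theorem of Andrianov, Cannata and Sokolov relates these cells for softly non-Hermitian, slowly varying potentials, away from the continuous spectrum. We prove an index theorem valid at every complex energy, thresholds and embedded eigenvalues included. It covers all pairs of smooth potentials with real parts bounded from below, with no condition on imaginary parts or derivatives, and also the potentials $x^{2n}(ix)^\epsilon$ with $|\epsilon|<2$. Outside the essential spectrum the original equality survives. Inside it the equality can fail by any integer, and the exact relation involves the numbers of self-orthogonal states. The proof replaces asymptotic expansions by a local a priori estimate for the intertwining operator. Solvable examples display the correction and show that the lower bound on the potentials cannot be relaxed by any power of $|x|$.
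\end{abstract}

\section{Introduction}

Complex potentials arise in the effective description of open systems and in PT-symmetric Quantum Mechanics \cite{BB}. The corresponding Hamiltonians need not be diagonalizable, since an eigenfunction may be accompanied by normalizable associated functions, with which it spans a Jordan cell. Non-linear supersymmetry (SUSY) \cite{AIS,AS03} is a tool for enlarging, shortening or removing such cells, and one would like to know its effect in advance.

The basic rule is the Index Theorem of Andrianov, Cannata and Sokolov \cite[Theorem 3]{ACS}, proved in \cite{Sok}. Let $\nu_\pm$ be the algebraic multiplicities of an eigenvalue $\lambda$ of the partners $h^\pm$, and let $n_\pm$ count the normalizable states at this level that the intertwining operators annihilate. Then
\be \nu_+-n_+=\nu_--n_- . \label{old}\ee
The initial potential is taken there from a class $K$. At infinity $\re V\ge\varepsilon>0$ and $\im V/\re V\to0$, and $V'$, $V''$ obey a bound of WKB type. Moreover, $\lambda$ and all the factorization energies lie off the positive half-axis, and the intertwining operator contains no polynomial of the Hamiltonian as a factor. The proof rests on the asymptotics of all formal associated functions.

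Two problems were left open in \cite{ACS}. One is the extension to ``semihard'' potentials, such as $x^{2n}(ix)^\epsilon$ with $|\epsilon|<1$, whose imaginary part is comparable with the real one. The other concerns the continuous spectrum, where a normalizable state can be orthogonal to all normalizable states, itself included. Solvable models of this kind were analyzed in \cite{SAC,AS11}, but we know of no general counterpart of \eqref{old} for them.

Related results exist in other settings. The Jordan structures of matrices $AB$ and $BA$ were compared by Flanders \cite{Fl}. Their operator analogue is the commutation method \cite{De,GT}, recently surveyed in \cite{DG}. Jordan blocks of quasinormal modes under first-order SUSY were treated in \cite{Le}. To apply an abstract commutation theorem one must already know that the intertwining operator respects square integrability. For complex potentials this is the main difficulty, and it can be false (Subsec.~6.3).

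In this paper we solve both problems. For a class $\cA$ of potentials subject only to a one-sided bound, and for every $\lambda\in\mathbb C$ of finite multiplicity, we prove
\be \max\{\nu_+-n_+-\rho_-,\,0\}=\max\{\nu_--n_--\rho_+,\,0\}, \label{new}\ee
where $\rho_\pm$ are the numbers of self-orthogonal states of $h^\pm$. These numbers vanish outside the essential spectrum, and there \eqref{new} becomes \eqref{old}. No restriction is placed on the factorization energies or on the intertwining operator.

Sec.~2 fixes the notation. In Sec.~3 we introduce the class $\cA$ and state that intertwining preserves normalizability within it, which is the analytic core of the paper. The Index Theorem is derived in Sec.~4. It assumes that both potentials belong to $\cA$. In Sec.~5 we give a condition on the initial potential that guarantees this. The condition covers the setting of \cite{ACS}, as well as semihard and harder potentials. Sec.~6 contains the examples. The analytic proofs are collected in the Appendix.

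\section{Non-linear SUSY, associated functions and self-orthogonal states}

Let $h^\pm=-\partial^2+V_{1,2}(x)$ on the real axis, and let $q^-=\partial^N+\ldots$ be a differential operator. All coefficients are smooth and complex-valued. With $q^+=(q^-)^t$ denoting the transposed operator, we assume
\be q^-h^+=h^-q^-,\qquad\hbox{and hence}\qquad h^+q^+=q^+h^- . \ee
We use one known fact (\cite{AS03}; \cite[Theorem 1]{ACS}): there is a monic polynomial $\cP$ of degree $N$ such that
\be q^+q^-=\cP(h^+),\qquad q^-q^+=\cP(h^-). \label{alg}\ee
Its roots are the factorization energies. The roles of $h^+$ and $h^-$ are symmetric throughout, up to the sign $(-1)^N$ of the leading coefficient of $q^+$.

Put $W(u,v)=uv'-u'v$, so that $W(u,v)'=v\,hu-u\,hv$ for any Schr\"odinger operator $h$. Integration by parts gives a bilinear differential expression $[u,v]$ with
\be v\,q^-u-u\,q^+v=[u,v]'. \label{lag}\ee
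For all smooth $u,v$,
\be W(q^-u,v)-W(u,q^+v)=[h^+u,v]-[u,h^-v]. \label{bil}\ee
Indeed, by the intertwining relations the two sides have the same derivative. Their difference is thus a constant, and cutting $u$ off away from a given point shows that it is zero. In particular, two solutions of $h^+u=Eu$ satisfy
\be W(q^-u_1,q^-u_2)=\cP(E)\,W(u_1,u_2). \label{wr}\ee

\head{Definition 1.} Fix $\lambda\in\mathbb C$ and write $t=h-\lambda$. A {\it root function} is a smooth function annihilated by a power of $t$, that is, a formal eigenfunction or associated function. Let $L_\up$ and $L_\dn$ be the spaces of root functions that are normalizable (square integrable) near $+\infty$ and near $-\infty$ respectively. Put
$$ M=L_\up\cap L_\dn,\qquad R=\Big\{f\in M:\ \int_{-\infty}^{+\infty} fg\,dx=0\ \hbox{ for all }g\in M\Big\}. $$
The elements of $R$ are called {\it self-orthogonal states}. Note that no complex conjugation appears in the integral.

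\medskip
A superscript $\pm$ refers to $h^\pm$. We denote by $k$ the multiplicity of $\lambda$ as a root of $\cP$ (possibly $k=0$), and set
$$ \nu_\pm=\dim M^\pm,\qquad \rho_\pm=\dim R^\pm,\qquad n_\pm=\dim(M^\pm\cap\ker q^\mp),$$
$$ k^\pm_{\up,\dn}=\dim(L^\pm_{\up,\dn}\cap\ker q^\mp),\qquad n_0^\pm=k^\pm_\up+k^\pm_\dn-2n_\pm .$$
Thus $n_0^\pm$ counts the zero-modes normalizable at one end only. Apart from $\rho_\pm$, these are the numbers used in \cite{ACS}.

By a {\it cell} we mean a $t$-invariant space of root functions on which $\dim\ker t\le1$. Its dimension may be zero, finite or infinite. The invariant subspaces of a cell are the kernels of the powers of $t$ and the cell itself. Consequently {\it any two of them are nested}, and $t$ maps an infinite-dimensional cell onto itself.

\section{The class of potentials and normalizability of associated functions}

\head{Definition 2.} A smooth potential $V$ belongs to $\cA$ if there is a real $C^1$ function $\theta$ with $\sup|\theta|<\pi/2$ such that
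\be \sup_{x}\int_x^{x+1}U\,dy<\infty,\qquad
U=\max\Big\{0,\ \frac{\theta'^2}{\cos\theta}-\re\,(e^{-i\theta}V)\Big\}. \label{class}\ee

\head{Remark 1.} The choice $\theta=0$ admits every potential with $\re V$ bounded from below, whatever $\im V$ may be. In particular $\cA$ contains $K$ and all bounded potentials. Taking $\theta=\pm\pi\epsilon/4$ near $\pm\infty$ admits the smooth potentials equal to $x^{2n}(ix)^\epsilon$ for large $|x|$, if $|\epsilon|<2$. Half-plane conditions of this kind come from the Weyl theory for complex potentials \cite{Sims,BMEP}, and lower bounds in integral form go back to \cite{Br}.

\head{Lemma 1.} {\it Let $V\in\cA$, $\lambda\in\mathbb C$, $n\ge1$. There is $C$ such that for all $f\in\ker t^n$ and all $x_0$}
$$ \sum_{j<n}\|t^jf\|_{H^1(x_0-1,x_0+1)}\le C\|f\|_{L^2(x_0-2,x_0+2)} .$$

\head{Corollary 1.} {\it For $V\in\cA$ the spaces $L_\up$, $L_\dn$, $M$, $R$ are cells. The Wronskian of two elements of $L_\up$ (of $L_\dn$) tends to zero at $+\infty$ (at $-\infty$).}

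\head{Proof.} Summing Lemma 1 over translates, we see that $f\in L_\up$ implies $tf\in L_\up$ and that $f'$ is normalizable at $+\infty$. For $f,g\in L_\up$ both $W(f,g)$ and its derivative are therefore integrable near $+\infty$, so $W(f,g)\to0$. Two eigenfunctions in $L_\up$ have a constant Wronskian, so they are proportional. The same holds for $L_\dn$. Finally, $\int(tf)g=\int f(tg)$ on $M$, so $R$ is invariant. \qed

We have assumed nothing about the coefficients of $q^-$, and they may well be unbounded. They are controlled through the following statement, which needs no hypothesis on the potentials at all.

\head{Lemma 2: on nearly constant solutions.} {\it For each $N$ there are $\varepsilon_N\in(0,1/2)$ and $C_N$ with the following property. Let $h^+f=Ef$ and $g=q^-f$ on $[a,a+\ell]$, with $f(a)g(a)\ne0$. If
$$ |f(x)/f(a)-1|\le\varepsilon_N,\qquad |g(x)/g(a)-1|\le\varepsilon_N $$
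on this interval, then}
\be |g(a)|^2\le C_N\,|f(a)|^2\max_{|\zeta|\le1}|\cP(E+\zeta\ell^{-2})| . \label{flat}\ee

So $|g/f|$ can be large only if the intervals on which both functions are nearly constant are short. For potentials from $\cA$ there are too few such intervals to fill a segment of fixed length if all of them are short. This leads to the next result.

\head{Theorem 1: on preservation of normalizability.} {\it Let $V_1,V_2\in\cA$, $\lambda\in\mathbb C$, $n\ge1$. There is $C$ such that for all $f\in\ker(h^+-\lambda)^n$ and all $x_0$
\be \|q^-f\|_{H^1(x_0-1,x_0+1)}\le C\|f\|_{L^2(x_0-2,x_0+2)}, \label{est}\ee
and likewise for $q^+$. Hence $q^\mp$ maps $L^\pm_\up$, $L^\pm_\dn$, $M^\pm$ into $L^\mp_\up$, $L^\mp_\dn$, $M^\mp$ respectively. Moreover,}
\be \int_{-\infty}^{+\infty}(q^-u)\,v\,dx=\int_{-\infty}^{+\infty}u\,(q^+v)\,dx,\qquad u\in M^+,\quad v\in M^-. \label{tr}\ee

Lemmas 1, 2 and Theorem 1 are proved in Subsecs.~A.1--A.4.

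\section{Jordan cells of SUSY partners at an arbitrary energy}

\head{Definition 3.} A number $\lambda$ is {\it regular} for $h$ if both $L_\up$ and $L_\dn$ are infinite-dimensional.

\head{Lemma 3.} {\it Let $V\in\cA$.

1) If $\|(h-\lambda)u\|\ge c\|u\|$ for some $c,X>0$ and all $u\in C_0^\infty(\{|x|>X\})$, then $\lambda$ is regular. In particular, $\lambda$ is regular if it is outside the essential spectrum, that is, if there is no singular Weyl sequence at $\lambda$.

2) If $\lambda$ is regular and $\nu<\infty$, then $\rho=0$.}

\head{Proof.} 1) This is a standard argument; see \cite{DeGe} for the $L^2$ theory with complex potentials. In $L^2(X,\infty)$ let $T_0$ be the closure of $h-\lambda$ on $C_0^\infty$, and let $T\supset T_0$ be the maximal operator, which is the transpose of $T_0$. Since $T_0$ is injective with closed range, $T$ is onto. If $T$ were injective, then $T_0$ would be onto as well, and $T=T_0$. This is impossible, because all functions in the domain of $T_0$ vanish at $X$. So there is $f_0\ne0$ with $Tf_0=0$, and we can solve $Tf_{j+1}=f_j$ indefinitely. The $f_j$ extend to root functions on the axis, whence $\dim L_\up=\infty$. The other end is treated in the same way. If the inequality fails for all $c,X$, we obtain a singular Weyl sequence with supports escaping to infinity.

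2) Let $\nu\ge1$, and take a basis of $M$ with $tf_0=0$, $tf_j=f_{j-1}$. There are $u_\up\in L_\up$ and $u_\dn\in L_\dn$ with $tu_\up=tu_\dn=f_{\nu-1}$. Both Wronskians $W(f_0,u_{\up,\dn})$ have derivative $-f_0f_{\nu-1}$, so Corollary 1 gives
$$ W(f_0,u_\up-u_\dn)=\int_{-\infty}^{+\infty}f_0f_{\nu-1}\,dx .$$
If this vanished, the solution $u_\up-u_\dn$ would be a multiple of $f_0$. Then $u_\up\in M$, contrary to $f_{\nu-1}\notin tM$. Thus $f_0\notin R$, and $R=0$ because $R$ is invariant. \qed

We can now state the main result.

\head{Index Theorem 2: on Jordan cells and self-orthogonal states of intertwined Hamiltonians.} {\it Let $V_1,V_2\in\cA$, let $q^-$ be any intertwining operator, and let $\lambda$ be any complex number.

1) The numbers $\nu_+$ and $\nu_-$ are both finite or both infinite. If $\cP(\lambda)\ne0$, then $\nu_+=\nu_-$ and $\rho_+=\rho_-$.

2) If $\nu_\pm$ are finite, then
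$$ \max\{\nu_+-n_+-\rho_-,\,0\}=\max\{\nu_--n_--\rho_+,\,0\}. $$
In particular, the anomaly $\Delta=(\nu_+-n_+)-(\nu_--n_-)$ satisfies $-\rho_+\le\Delta\le\rho_-$, and $\Delta=\rho_--\rho_+$ whenever the two maxima are positive.

3) If $n_0^+>0$, then $\nu_+=n_+$. If $n_0^->0$, then $\nu_-=n_-$.

4) The number $\lambda$ is regular for $h^+$ if and only if it is regular for $h^-$. In that case
\be k^+_\up+k^-_\up=k^+_\dn+k^-_\dn=k, \label{dual}\ee
and if $\nu_\pm$ are finite, then}
\be \nu_+-n_+=\nu_--n_-,\qquad n_0^+=n_0^-,\qquad \nu_-=\nu_++k-k^+_\up-k^+_\dn . \label{reg}\ee

\head{Proof.} The maps given by Theorem 1 commute with $t$. By \eqref{alg}, on any invariant space of root functions $q^+q^-$ equals $t^k$ times an invertible operator. Hence the kernel of $q^-$ in a cell has dimension at most $k$, and the same is true of $q^+$.

1) The first assertion follows at once. If $k=0$, the maps $q^\mp:M^\pm\to M^\mp$ are bijective, and \eqref{tr} shows that $q^-R^+=R^-$.

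2) We compute in two ways the rank of the bilinear form \eqref{tr} on $M^+\times M^-$. Its left kernel is $\{u:\ q^-u\in R^-\}$, so the rank equals
$$ \dim q^-M^+-\dim(q^-M^+\cap R^-). $$
The subspaces $q^-M^+$ and $R^-$ of the cell $M^-$ are invariant, hence nested. Their dimensions are $\nu_+-n_+$ and $\rho_-$. So the rank is $\max\{\nu_+-n_+-\rho_-,0\}$. The right kernel gives the other maximum. The statements on $\Delta$ follow, since $\nu_\pm-n_\pm\ge0$.

3) Suppose that $\nu_+>n_+$. The invariant subspaces $M^+$ and $L^+_\up\cap\ker q^-$ of $L^+_\up$ are nested, and the first is not contained in the second. So the second is contained in the first, and $k^+_\up=n_+$. Likewise $k^+_\dn=n_+$, whence $n_0^+=0$. The case of $h^-$ is symmetric.

4) If $L^+_\up$ is infinite-dimensional, then $q^-L^+_\up$ is an infinite-dimensional invariant subspace of $L^-_\up$, and so equals $L^-_\up$. The kernel of $q^+q^-$ in $L^+_\up$ has dimension $k$, and by surjectivity this dimension is $k^+_\up+k^-_\up$. The same applies to $L_\dn$ and with $h^\pm$ exchanged. This proves the equivalence and \eqref{dual}. The first equality in \eqref{reg} follows from 2) and Lemma 3.

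We prove the third equality by induction on $N$, the case $N=0$ being trivial. Suppose that $q^-$ annihilates all solutions of $h^+u=\lambda u$. Division gives $q^-=p\,(\lambda-h^+)$ with a monic intertwining operator $p$ of order $N-2$; this is the ``strip-off'' of \cite{AS03}. The passage from $p$ to $q^-$ raises $k$ by two and each of $k^+_\up,k^+_\dn$ by one, so the equality is inherited from $p$. If $q^+$ annihilates all solutions of $h^-v=\lambda v$, transposition leads to the same case.

Otherwise the root functions in $\ker q^-$ form a cell, and so do those in $\ker q^+$. By nesting and \eqref{dual},
$$ n_+=\min\{k^+_\up,k^+_\dn\},\qquad n_-=\min\{k^-_\up,k^-_\dn\}=k-\max\{k^+_\up,k^+_\dn\}. $$
Thus $\nu_--\nu_+=n_--n_+=k-k^+_\up-k^+_\dn$. Finally, in all cases
$$ n_0^+-n_0^-=2(k^+_\up+k^+_\dn-k)-2(n_+-n_-)=2\Delta=0 . $$
\qed

\head{Remark 2.} At a regular point of finite multiplicity, 3) and 4) show that $n_0^\pm>0$ forces both sides of \eqref{old} to vanish. Together with part 1) this gives all the assertions of \cite[Theorem 3]{ACS}, while \eqref{dual} extends Lemma 4 of that paper. It is enough that $\lambda$ lie outside the essential spectrum of one of the partners.

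\head{Remark 3.} Let $V\in\cA$ be real. By Lemma 1, integration by parts produces no boundary terms for elements of $M$ and their conjugates. The usual arguments then give $M=0$ for non-real $\lambda$, and $\nu\le1$, $\rho=0$ for real $\lambda$. So for Hermitian partners \eqref{old} holds at every energy, including the continuous spectrum.

\section{Invariant classes of potentials with semihard and hard non-Hermiticity}

In SUSY design one starts from $V_1$, and $V_2$ is produced by the construction. It is therefore useful to have a hypothesis that does not mention $V_2$.

\head{Definition 4.} A number $E$ is {\it semiclassical} for $V$ if, as $x\to\pm\infty$,
$$ \liminf|V-E|>0,\qquad \limsup|\arg(V-E)|<\pi,\qquad V'=o(|V-E|^{3/2}). $$

\head{Theorem 3: on invariance under intertwining.} {\it Let $N\ge1$, and let all roots of $\cP$ be semiclassical for $V_1$. Then $V_2-V_1=o(1+|V_1|)$ as $x\to\pm\infty$, and $V_1,V_2\in\cA$. The two potentials have the same semiclassical numbers, and each of these is regular for $h^\pm$. Thus Index Theorem 2 applies at every $\lambda$, and its part 4) applies at every semiclassical $\lambda$.}

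\medskip
The proof is given in Subsec.~A.5.

\head{Remark 4.} For $V\in K$, every $E$ with $E\le0$ or $\im E\ne0$ is semiclassical. Indeed, the definition of $K$ gives $|V'|^2/|V|^3=O\big((\int^x\sqrt{|V|})^{-2}\big)=o(1)$. If $E\le0$, then $\re(V-E)\ge\varepsilon$ at infinity. Let $\im E\ne0$. Where $\re V\ge2|E|$ we have $\re(V-E)\ge|E|$. At the remaining large $x$ the potential is bounded and $\im V\to0$, so $V-E$ stays away from the real axis. Hence the hypotheses of \cite{ACS} are a special case of ours.

\head{Corollary 2.} {\it Let $V_1=\gamma_\pm|x|^\beta(1+o(1))$ and $V_1'=O(|x|^{\beta-1})$ as $x\to\pm\infty$, where $\beta>0$ and $\gamma_\pm\in\mathbb C\setminus(-\infty,0]$. Then for every smooth SUSY partner of $h^+$ and every $\lambda\in\mathbb C$ of finite multiplicity the relations \eqref{dual} and \eqref{reg} hold.}

\medskip
Indeed, every complex number is semiclassical for such a potential. The corollary covers the asymptotics $x^{2n}(ix)^\epsilon$ with $n\ge1$ and $|\epsilon|<2$. This includes the semihard range $|\epsilon|<1$ proposed in \cite{ACS}, the oscillator $ix^3$, and potentials whose real part tends to $-\infty$.

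\section{Examples}

\subsection{An arbitrarily large anomaly at the threshold}

Take $\lambda=0$ and the bounded potentials of \cite{ACS,AS11},
$$ h_m=-\partial^2+\frac{m(m+1)}{(x-z)^2},\qquad \im z\ne0,\quad m=0,1,2,\ldots $$
The root functions are spanned by the two chains $(x-z)^{-m+2j}$ and $(x-z)^{m+1+2j}$, $j\ge0$. Only the negative powers are normalizable, and all their products have zero integral. So $\nu=\rho=\lceil m/2\rceil$.

The operator $\partial-(m+1)/(x-z)$ intertwines $h_m$ with $h_{m+1}$ and is injective on the first chain. Its transpose maps the first chain of $h_{m+1}$ onto that of $h_m$ and annihilates the lowest member. Compose $2r-1$ such steps, from $h^+=h_{2r-1}$ to $h^-=h_{4r-2}$. Then
$$ \nu_+=\rho_+=r,\qquad n_+=0,\qquad \nu_-=\rho_-=n_-=2r-1 .$$
Both sides of \eqref{new} vanish, whereas $\Delta=r$. Exchanging the partners gives $\Delta=-r$. Thus \eqref{old} can fail at the threshold by any integer. For $r=1$ the bound $\Delta\le\rho_-$ is attained.

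\subsection{Alternating creation of associated and self-orthogonal states}

In the next family the two sides of \eqref{new} are positive. Put $\phi_0=(1+x^2)^{-1}$ and
$$ \chi_j=\phi_j\Big(c_j+\int_0^x\phi_j^{-2}dy\Big),\qquad \phi_{j+1}=\frac1{\chi_j},\qquad h^{(j)}=-\partial^2+\frac{\phi_j''}{\phi_j}. $$
The constant $c_j\in\mathbb C$ is chosen so that $\chi_j$ has no zeros, which excludes only a curve. Since $h^{(j)}\chi_j=0$, the operator $q_j^-=\partial-\chi_j'/\chi_j$ intertwines $h^{(j)}$ with $h^{(j+1)}$.

Write $f\approx|x|^a$ if $f/|x|^a$ has finite non-zero limits at $\pm\infty$. By induction, $\phi_j\approx|x|^{-j-2}$, $\chi_j\approx|x|^{j+3}$ and $\chi_j'/\chi_j=O(1/x)$. The potentials obey $V^{(j+1)}=2(\chi_j'/\chi_j)^2-V^{(j)}$, so all of them tend to zero and belong to $\cA$.

Take $\lambda=0$. Let $F_0=\mathbb C\phi_0$, and let $F_{j+1}$ be the preimage of $F_j$ under $q_j^+$. It consists of root functions of $h^{(j+1)}$, and it is spanned by $\phi_{j+1}$ and the functions $\chi_j^{-1}\int_0^x\chi_jf$ with $f\in F_j$. By induction $F_j$ has a basis $f_i\approx|x|^{-j-2+2i}$, $0\le i\le j$. Remark 3 gives $M^{(0)}=F_0$ and $\rho^{(0)}=0$, and then Theorem 1 gives $M^{(j)}\subset F_j$. Counting the negative exponents, we find
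$$ \nu^{(j)}=\lfloor(j+3)/2\rfloor .$$
At each step $n_+=0$ and $n_-=1$. If $\rho^{(j)}=\lfloor j/2\rfloor$, the right side of \eqref{new} equals $1$, which forces $\rho^{(j+1)}=\nu^{(j)}-1$. Therefore
$$ \rho^{(j)}=\lfloor j/2\rfloor\qquad\hbox{for all }j ,$$
and we did not have to evaluate any integral. The steps alternately lengthen the Jordan cell and add a self-orthogonal state.

\subsection{Necessity of the assumptions}

{\it The lower bound cannot be relaxed by a power.} Let $0<\alpha\le2/3$, $\langle x\rangle=(1+x^2)^{1/2}$ and
$$ \xi=i\langle x\rangle^\alpha+\frac{x}{\langle x\rangle^{2}},\qquad w=\frac{\xi'-1-\xi^2}{2\xi},\qquad q^-=\partial-w,\qquad V_{1,2}=w^2\pm w' .$$
Then $\cP(E)=E$ and $|V_{1,2}|\le C\langle x\rangle^{2\alpha}$. The functions
$$ g=\xi^{-1/2}\exp\Big(\frac12\int_0^x(\xi^{-1}-\xi)\,dy\Big),\qquad f=\xi g $$
satisfy $q^+g=f$ and $q^-f=g$, so that $h^+f=f$ and $h^-g=g$. Since $\re\xi^{-1}$ is integrable, $|g|\asymp\langle x\rangle^{-(1+\alpha)/2}$ and $|f|\asymp\langle x\rangle^{(\alpha-1)/2}$. Thus $g$ is normalizable and $f$ is not.

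Suppose that $h^+u=u$ with $0\ne u\in L^2$. Interpolation between $u$ and $u''=(V_1-1)u$ on intervals of length $\langle x\rangle^{-\alpha}$ gives $\langle x\rangle^{-\alpha}u'\in L^2$. As $|f'/f|\le C\langle x\rangle^\alpha$, the non-zero constant $W(f,u)$ obeys
$$ |W(f,u)|\le C\langle x\rangle^{(3\alpha-1)/2}\big(\langle x\rangle^{-\alpha}|u'|+|u|\big). $$
This would make $\langle x\rangle^{(1-3\alpha)/2}$ square integrable, which it is not. So $1$ is an eigenvalue of $h^-$ but not of $h^+$, although $\cP(1)\ne0$. Since $\alpha$ is arbitrarily small, no condition $\re V\ge-C\langle x\rangle^{2\alpha}$ can replace \eqref{class}.

\medskip
{\it Theorem 1 needs the assumption on $V_2$.} Let $\eta=1/\cosh2x$, $\varphi=\sin x+i\eta$, $q^-=\partial-\varphi'/\varphi$ and $V_1=1+\varphi''/\varphi=i(\eta+\eta'')/\varphi$. Then $|V_1|\le5\min\{1,(\eta/|\sin x|)^{1/2}\}$, so $V_1$ is bounded and integrable. The Jost solution of $h^+f=-f$ has $f\sim e^{-x}$ and $f'\sim-e^{-x}$ at $+\infty$. For large $n$ and $|x-\pi n|\le e^{-2\pi n}$ we have $|\varphi'/\varphi|\ge ce^{2\pi n}$, hence $|q^-f|\ge c'e^{\pi n}$. Each of these intervals contributes at least a fixed amount to $\int|q^-f|^2$. So $q^-f$ is not normalizable at $+\infty$.

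\section{Conclusions and perspectives}

The relation between the Jordan cells of SUSY partners does not depend on the asymptotics of wave functions. A one-sided bound on the two potentials already forces the intertwining operators to preserve normalizability, and the index relation is then the equality of the left and right ranks of one bilinear form. Self-orthogonal states are the only source of deviation from \eqref{old}, and they can occur in a finite cell only within the essential spectrum.

We have not determined which sets of numbers $\nu_\pm,n_\pm,\rho_\pm$ compatible with \eqref{new} are actually realized. Matrix Hamiltonians also remain to be treated. There several cells may belong to one energy, so invariant subspaces are no longer nested, and our proof of Lemma 2 uses the scalar structure as well.

\appendix
\section{Proofs of the analytic statements}

In Subsecs.~A.1, A.2 and A.4, $I'\Subset I$ means that $I'$ and $I$ are concentric closed intervals with $|I'|<|I|\le\delta$, where $\delta$ is given by Lemma 4. We write $\|\cdot\|_I$ for the norm of $L^2(I)$, and $D[u]=|u'|^2+|u|^2$. Unless stated otherwise, constants may depend on the lengths of $I'$ and $I$, on the potentials, and on $\cP$, $\lambda$, $n$. They never depend on the position of the intervals or on the functions being estimated. It suffices to prove Lemma 1 and \eqref{est} for such pairs of intervals, since a covering then gives the stated versions.

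\subsection{A monotone flux}

\head{Lemma 4.} {\it Let $V\in\cA$ and $\Lambda>0$. There are $\delta\in(0,1]$ and $c_0,C_0>0$ with the following property. On each interval $I$ of length at most $\delta$ there is a real $C^1$ function $\sigma$ such that
$$ J[u]=\re(e^{-i\theta}u'\bar u)+\sigma|u|^2 $$
satisfies, for all smooth $u$, all $|E|\le\Lambda$ and all $s\ge0$,}
\be |J|\le C_0|u|\,D[u]^{1/2},\qquad J'\ge c_0\big(D[u]+s|u|^2\big)-|u|\,|(h-E+s)u| . \label{flux}\ee

\head{Proof.} Put $\gamma=\inf\cos\theta>0$ and $F=(h-E+s)u$. Then
\begin{align}
J'={}&\cos\theta\,|u'|^2+\re\big(e^{-i\theta}(V-E+s)\big)|u|^2-\re(e^{-i\theta}F\bar u)\nonumber\\
&+\theta'\im(e^{-i\theta}u'\bar u)+2\sigma\re(u'\bar u)+\sigma'|u|^2 . \label{der}
\end{align}
We use the inequalities
\be |\theta'u'u|\le\frac{\cos\theta}4|u'|^2+\frac{\theta'^2}{\cos\theta}|u|^2,\qquad
2|\sigma u'u|\le\frac\gamma4|u'|^2+\frac{4\sigma^2}\gamma|u|^2 \label{young}\ee
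to get
$$ J'\ge\frac\gamma2|u'|^2+\Big(\sigma'-U-\Lambda-\frac{4\sigma^2}\gamma+\gamma s\Big)|u|^2-|u||F| .$$
Let $\kappa$ be the supremum in \eqref{class}, and put $m=\Lambda+1+4(\kappa+1)^2/\gamma$ and $\delta=1/m$. Take $\sigma(x)=\int_a^x(U+m)\,dy$, where $a$ is the left end of $I$. Then $0\le\sigma\le\kappa+1$ on $I$, and \eqref{flux} holds with $c_0=\gamma/2$ and $C_0=\kappa+2$. \qed

We take $\Lambda=|\lambda|+1$, with constants that serve for both potentials. Two consequences of \eqref{flux} will be needed.

Let $I'\Subset I$ have ends at distance $d$ from those of $I$. Let $\chi$ be the piecewise linear function equal to $1$ on $I'$ and to $0$ at the ends of $I$. Inserting \eqref{flux} into $\int(\chi^2J)'=0$ and using Young's inequality, we get the Caccioppoli-type bound
\be \int_{I'}\big(D[u]+s|u|^2\big)dx\le\frac C{d^2}\|u\|_I^2+\frac C{1+s}\|(h-E+s)u\|_I^2 , \label{cac}\ee
with $C$ independent of $s$ and of the intervals.

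If $u$ vanishes at both ends of $I$, then $\int_IJ'=0$, and so
\be \|u\|_I\le c_0^{-1}\|(h-E)u\|_I . \label{dir}\ee

\subsection{Proof of Lemma 1}

The argument is a local version of the resolvent proof of the Kallman--Rota inequality \cite{KR}. Let $r_1<r_*$ be the half-lengths of $I'$ and $I$, and let $\|\cdot\|_r$ be the $L^2$ norm on the concentric interval of half-length $r$. For $s\ge1$ put
$$ u_s=\sum_{j<n}(-s)^{-j}t^jf,\qquad \Phi(r,s)=\sum_{j<n}s^{-j}\|t^jf\|_r .$$
The sum telescopes, giving $(t+s)u_s=sf$. By \eqref{cac}, for $r+d\le r_*$,
$$ \|u_s\|_r\le C\|f\|_I+C(d\sqrt s)^{-1}\|u_s\|_{r+d} .$$
The functions $u_s,u_{2s},\ldots,u_{ns}$ are obtained from the $s^{-j}t^jf$ by a fixed invertible Vandermonde matrix. Hence, with some $C_1\ge1$ independent of $r,d,s$,
$$ \Phi(r,s)\le C_1\|f\|_I+C_1(d\sqrt s)^{-1}\,4^n\,\Phi(r+d,4s). $$
Put $d_m=2^{-m}(r_*-r_1)$, $r_{m+1}=r_m+d_m$ and $s_m=(2\cdot4^nC_1/d_m)^2$ for $m\ge1$. Then $s_{m+1}=4s_m$, and the numbers $\Phi_m=\Phi(r_m,s_m)$ satisfy $\Phi_m\le C_1\|f\|_I+\frac12\Phi_{m+1}$. They are bounded, because $f$ is smooth on $I$. So $\Phi_1\le2C_1\|f\|_I$, which bounds the $L^2$ norms of all $t^jf$ on $I'$. To bound the derivatives, apply this result on an intermediate interval and then use \eqref{cac} with $u=t^jf$ and $s=0$. \qed

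\subsection{Proof of Lemma 2}

{\it Step 1: reduction to polynomial matrices.} Put $x=a+\ell y$ with $0\le y\le1$, and let $p_1=(f/f(a))^2$, $p_2=(g/g(a))^2$. For a solution of $h^+u=(E+\zeta\ell^{-2})u$ and for $v=q^-u$, consider the columns
$$ Y_1=\big(u/f,\ p_1\partial_y(u/f)\big)^t,\qquad Y_2=\big(v/g,\ p_2\partial_y(v/g)\big)^t .$$
They satisfy
$$ \partial_yY_i=\begin{pmatrix}0&1/p_i\\-\zeta p_i&0\end{pmatrix}Y_i .$$
Let $T_i(\zeta)$ be the transfer matrix of this system from $y=0$ to $y=1$. Eliminating the higher derivatives of $u$ by means of its equation, we obtain $Y_2=Q_y(\zeta)Y_1$. Here $Q_y$ is a matrix polynomial in $\zeta$ of degree at most $N$, and
\be Q_1T_1=T_2Q_0 . \label{QT}\ee
Write $\|\cdot\|$ for the maximum over $|\zeta|\le1$ of the operator norm, or of the modulus for scalars. The choice $u=f$ shows that $Q_0(0)$ fixes $(1,0)^t$, so $\|Q_0\|\ge1$. By \eqref{wr},
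$$ \det Q_0(\zeta)=\frac{f(a)^2}{g(a)^2}\,\cP(E+\zeta\ell^{-2}). $$
It is therefore enough to prove the following. If $p_1,p_2$ are sufficiently close to $1$ in the uniform norm, then all matrix polynomials $Q_0,Q_1$ of degree at most $N$ that obey \eqref{QT} satisfy $\|\det Q_0\|\ge c_N\|Q_0\|^2$. The required closeness and $c_N>0$ are to depend only on $N$.

{\it Step 2: compactness.} Suppose that this is false. Then there is a sequence of such data with $p_i\to1$ uniformly, $\|Q_0\|=1$ and $\|\det Q_0\|\to0$. Along it, locally uniformly in $\zeta$,
$$ T_i\to e^{A},\qquad A=\begin{pmatrix}0&1\\-\zeta&0\end{pmatrix}. $$
By \eqref{QT} the $Q_1$ are bounded too. Passing to a subsequence, we get matrix polynomials with
$$ Q_1=e^AQ_0e^{-A},\qquad Q_0\ne0,\qquad \det Q_0\equiv0 .$$
Put $\zeta=-\omega^2$. The matrix $A$ has eigenvectors $(1,\pm\omega)^t$ with eigenvalues $\pm\omega$. In this basis the entries of $Q_0$ and $Q_1$ are rational in $\omega$, and the off-diagonal entries of $Q_1$ are those of $Q_0$ multiplied by $e^{\pm2\omega}$. So these entries vanish, and $Q_0$ commutes with $A$. It follows that $Q_0=\alpha(\zeta)+\beta(\zeta)A$, where the polynomials $\alpha,\beta$ form the first row of $Q_0$. But then $\alpha^2+\zeta\beta^2=\det Q_0\equiv0$. The degrees of the two terms have different parity, so $\alpha=\beta=0$, a contradiction. \qed

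\subsection{Proof of Theorem 1}

{\it Step 1: a solution is nearly constant where its flux is.} Let $u$ solve $hu=Eu$ with $|E|\le\Lambda$. Suppose that $0<B\le|J[u]|\le(1+\eta)B$ on a subinterval $S=[a,a+\ell]$ of $I$, and put $m=\max_S|u|$. By \eqref{flux},
$$ \int_SD[u]\,dx\le\frac{\eta B}{c_0},\qquad B\ell\le\int_S|J|\,dx\le C_0m\sqrt{\frac{\ell\eta B}{c_0}} .$$
The second inequality gives $B\ell\le C_0^2m^2\eta/c_0$. The oscillation of $u$ on $S$ is therefore at most $\sqrt{\ell\eta B/c_0}\le C_0\eta m/c_0$. We fix $\eta=c_0\varepsilon_N/(2C_0)$. Then $|u|\ge m/2$ and $|u/u(a)-1|\le\varepsilon_N$ on $S$. Since also $\ell m^2/4\le\int_SD[u]\,dx$, we obtain
\be c\,B\ell\le|u(a)|^2\le C\,B/\ell . \label{two}\ee

{\it Step 2: the estimate for solutions.} Let $h^+f=Ef$ on $I$, with $|E|\le\Lambda$ and $\|f\|_I=1$. We show that $g=q^-f$ satisfies $\int_{I'}D[g]\,dx\le C$, uniformly in $E$. We may assume that $g\not\equiv0$. The counting of level sets below is in the spirit of Borel's growth lemma.

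Choose $I'\Subset I_1\Subset I_2\Subset I$. Let $J_1=J[f]$ and $J_2=J[g]$ be the fluxes for $V_1$ and $V_2$. By \eqref{flux} both are strictly increasing. By \eqref{cac} we have $\int_{I_2}|J_1|\,dx\le C$, so monotonicity gives $|J_1|\le B_1$ on $I_1$ with a constant $B_1$.

Put $B_2=\max_{I'}|J_2|>0$. Since $c_0\int_{I'}D[g]\,dx\le2B_2$, it suffices to bound $B_2$. By monotonicity, $|J_2|\ge B_2$ on one of the two components of $I_1\setminus I'$, which we call $G$. With $b=1+\eta$ and integers $j,l\ge0$, define
$$ S^\pm_{jl}=\big\{x\in G:\ b^{-j-1}B_1<\pm J_1\le b^{-j}B_1,\quad b^lB_2\le|J_2|<b^{l+1}B_2\big\}. $$
These sets are intervals, and they cover $G$ except for at most one point.

Suppose that one of them has length $\ell>0$ and left end $a$. Step 1 applies to both $f$ and $g$ on its closure, and hence so does Lemma 2. As $\ell\le1$, the maximum in \eqref{flat} is at most $C\ell^{-2N}$. Using \eqref{two} for $g$ and for $f$, we get
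$$ c\,b^lB_2\,\ell\le|g(a)|^2\le C\ell^{-2N}|f(a)|^2\le C\,b^{-j}\ell^{-2N-1}. $$
Thus $\ell\le C(b^{j+l}B_2)^{-1/(2N+2)}$. Summing over $j$, $l$ and the two signs, we find
$$ |G|\le C\,B_2^{-1/(2N+2)} .$$
The length of $G$ is fixed, so $B_2\le C$.

{\it Step 3: associated functions.} Let $t^nf=0$, where $t=h^+-\lambda$, and choose $I'\Subset I_1\Subset I$. By \eqref{dir}, the Dirichlet problem for $h^+-E$ on $I_1$ is uniquely solvable for $|E-\lambda|\le1$, and its solution operator $\mathcal G(E)$ has norm at most $1/c_0$. The function
$$ f_E=\sum_{j<n}(E-\lambda)^j\,t^{n-1-j}f+(E-\lambda)^n\mathcal G(E)f $$
is holomorphic in $E$ near this disc, with values in $C^\infty(I_1)$. Applying $h^+-E$ to the sum gives $-(E-\lambda)^nf$, so $h^+f_E=Ef_E$. By Lemma 1, $\|f_E\|_{I_1}\le C\|f\|_I$. Step 2 and \eqref{cac} now yield
\be \|f_E\|_{H^1(I')}+\|q^-f_E\|_{H^1(I')}\le C\|f\|_I,\qquad |E-\lambda|\le1 . \label{fam}\ee
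Since $f$ is the Taylor coefficient of $(E-\lambda)^{n-1}$ in $f_E$, Cauchy's formula gives \eqref{est}. The estimate for $q^+$ follows by symmetry, and summation over translates gives the mapping properties.

{\it Step 4: transposition.} Let $u\in M^+$ and $v\in M^-$ be annihilated by the $n$-th powers of $h^\pm-\lambda$. Form the families $u_E$ and $v_{E'}$ as in Step 3. By \eqref{bil},
$$ (E-E')\,[u_E,v_{E'}]=W(q^-u_E,v_{E'})-W(u_E,q^+v_{E'}). $$
By \eqref{fam}, the right side has $L^1(I')$ norm at most $C\|u\|_I\|v\|_I$. Applying Cauchy's formula on the circles $|E-\lambda|=1$ and $|E'-\lambda|=1/2$, we get
$$ \int_{I'}\big|[u,v]\big|\,dx\le C\|u\|_I\|v\|_I .$$
Summation over translates shows that $[u,v]\in L^1(\mathbb R)$. Its derivative \eqref{lag} is integrable as well. So $[u,v]\to0$ at $\pm\infty$, and \eqref{tr} follows. \qed

\subsection{Proof of Theorem 3}

{\it Step 1: one Darboux transformation.} We work near $+\infty$, the other end being similar. Let $E$ be semiclassical for $V$, and let $p=\sqrt{V-E}$ be the principal root. For large $x$,
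$$ \re p\ge c|p|\ge c'>0,\qquad p'=o(|p|^2),\qquad |p|^2\asymp1+|V| .$$
Let $\varphi\ne0$ solve $\varphi''=p^2\varphi$. We use a classical argument of asymptotic integration. The functions $y_\pm=\varphi'\pm p\varphi$ have no common zero, and
$$ y_\pm'=\pm p\,y_\pm\pm\frac{p'}{2p}(y_+-y_-). $$
Wherever $r=|y_+/y_-|$ is finite and non-zero, it follows that
$$ (\ln r)'\ge2\re p-\frac{|p'|}{2|p|}\Big(r+\frac1r\Big). $$
For any $\eta\in(0,1)$ and all sufficiently large $x$, we thus have $(\ln r)'\ge c'$ whenever $\eta\le r\le1/\eta$. So eventually either $r<\eta$ or $r>1/\eta$, and hence $r\to0$ or $r\to\infty$.

Consequently $\varphi$ has no zeros at large $x$, and $w=\varphi'/\varphi=\pm p\,(1+o(1))$. Then $w'=p^2-w^2=o(|p|^2)$, and the transformed potential $\tilde V=V-2w'$ obeys
$$ \tilde V-V=o(1+|V|),\qquad \tilde V'=-V'+4ww'=o\big((1+|V|)^{3/2}\big). $$
These relations and $V'=o((1+|V|)^{3/2})$ show that $V$ and $\tilde V$ have the same semiclassical numbers at this end.

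{\it Step 2: iteration.} The space $\ker q^-$ is finite-dimensional, invariant under $h^+$, and annihilated by $\cP(h^+)$. So it contains a solution $\varphi\ne0$ of $h^+\varphi=E\varphi$ with $\cP(E)=0$. On a half-line free of zeros of $\varphi$ we have $q^-=\tilde q\,(\partial-w)$, where $\tilde q$ is monic of order $N-1$ and intertwines $\tilde h=-\partial^2+\tilde V$ with $h^-$. Since $\ker\tilde q=(\partial-w)\ker q^-$, this kernel is annihilated by $\cP(\tilde h)$, and the step can be repeated. After $N$ steps we arrive at $V_2$. This proves the assertions on $V_2-V_1$ and on the semiclassical numbers.

{\it Step 3: the class $\cA$ and regularity.} Let $E$ be semiclassical for $V=V_1$ or $V=V_2$. Put $\theta=\frac12\arg(V-E)$ for large $|x|$, and extend $\theta$ to the axis so that $\sup|\theta|<\pi/2$. Then $\theta'^2=o(|V-E|)$, and for large $|x|$
$$ \re\big(e^{-i\theta}(V-E)\big)-\frac{\theta'^2}{\cos\theta}=|V-E|\cos\theta-\frac{\theta'^2}{\cos\theta}\ge c>0 .$$
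So $V\in\cA$. Moreover, \eqref{der} and \eqref{young} with $\sigma=0$ and $s=0$ give $J'\ge c|u|^2-|u||(h-E)u|$ for large $|x|$. Integrating this for $u\in C_0^\infty(\{|x|>X\})$ with $X$ large, we obtain the hypothesis of Lemma 3, so $E$ is regular. \qed

\end{document}
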